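\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{On estimating Pickands' constants and Gaussian extremes\\ in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the law of the maximum of a Gaussian field can be computed exponentially faster than the field can be sampled. For every stationary isotropic field in a fixed dimension $d\ge2$, and for every level, we estimate the probability that the maximum over a grid of $N^d$ points exceeds the level, with relative error $\eps$, in time polynomial in $\log N$ and $1/\eps$. The same method estimates Pickands' constant $\mathcal H_\alpha$, on the line or in any fixed dimension, in time polynomial in $1/\alpha$ and $1/\eps$. Path simulation takes time exponential in $1/\alpha$.
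\end{abstract}

\section{Introduction}

The distribution of the maximum of a Gaussian field is rarely known, and it is usually replaced by a limit. There are limit theorems for high levels (Pickands \cite{Pickands}, Piterbarg \cite{Piterbarg}), for weak dependence (Berman \cite{Berman}), for strong dependence (Mittal and Ylvisaker \cite{MY}) and for logarithmic correlations (Madaule \cite{Madaule}, Ding \textit{et al.} \cite{DRZ}). Each has its own hypotheses, convergence is often logarithmically slow, and several of the limits contain constants for which no formula is known. Pickands' constants $\mathcal H_\alpha$ are the best-known example.

Simulation is the natural alternative. Dieker and Yakir \cite{DY} wrote $\mathcal H_\alpha$ as the mean of a supremum divided by an integral, and so obtained the first reliable estimator. Bisewski and Jasnovidov \cite{BJ} analyzed its errors further for fixed $\alpha$. For a fixed field on a fixed domain, Adler \textit{et al.} \cite{ABL} and Li and Liu \cite{LL} gave estimators of excursion probabilities that remain efficient at high levels.

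All these methods sample the field on a set of points rich enough to resolve its excursions. The size of such a set can be exponential in the number of relevant length scales. For $\mathcal H_\alpha$, even a mesh $\eta$ with $\eta^\alpha\le1$ and a horizon $T$ with $T^\alpha\ge2$ require $2^{1/\alpha}$ points. Dieker and Yakir confined their experiments to $\alpha\ge0.7$, and they expected the difficulty to affect every method based on truncation \cite[Section 5.1]{DY}. The behavior of $\mathcal H_\alpha$ as $\alpha\downarrow0$ has been studied analytically (Shao \cite{Shao}, Harper \cite{Harper}, and recently \cite{Recent}), but asymptotic bounds do not give a prescribed accuracy at a given $\alpha$.

The present paper removes the exponential cost. We still truncate and discretize, but the running time depends only on the logarithm of the number of grid points. One algorithm covers all isotropic fields and all levels, whether or not a limit theorem applies.

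Throughout, the dimension $d\ge1$ is fixed, $N\ge2$, and $\Lambda_N=\{0,\dots,N-1\}^d$. All Gaussian variables are centered, $\xi$ is standard normal, and $\Psi(u)=\Prob(\xi>u)$. For $d\ge2$, a Gaussian field $X$ on $\R^d$ is called \emph{isotropic} if its variogram $\gamma(t)=\Var(X_{s+t}-X_s)$ is a continuous function of $|t|$ alone. For $d=1$, we reserve this word for restrictions to a line of isotropic fields in the plane. In every dimension the class includes the Mat\'ern, Cauchy and powered exponential models, and the fractional Brownian field $B$ with $B_0=0$ and variogram $|t|^\alpha$, $0<\alpha\le2$. With $Z_t=\sqrt2B_t-|t|^\alpha$, Pickands' constant is
\[
\mathcal H_\alpha=\lim_{T\to\infty}T^{-d}\,\E\sup_{t\in[0,T]^d}e^{Z_t};
\]
see \cite{Piterbarg} for the existence of the limit.

We say that an algorithm \emph{estimates} a number $Q>0$ if, given $\eps\in(0,1/2)$, it returns $\hat Q$ with $\Prob(|\hat Q-Q|\le\eps Q)\ge3/4$. The median of independent runs has an exponentially small failure probability. Running time counts arithmetic operations and comparisons of real numbers, uniform random draws, and evaluations of $\exp$, $\log$, $\Psi$ and the functions that specify the problem. Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$ and on the exponent $\theta$ introduced below.

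\begin{theorem}\label{thm:pickands}
There is an algorithm that estimates $\mathcal H_\alpha$, for every $\alpha\in(0,2]$, in time $C(\alpha\eps)^{-C}$.
\end{theorem}

This follows from part (a) of our main result, in which the running time depends neither on the field nor on the level.

\begin{theorem}\label{thm:main}
The following quantities can be estimated in time $C(\eps^{-1}\log N)^C$, where $C$ depends only on $d$:
\begin{enumerate}
\item[\rm(a)] $\W(X)=\E\max_{t\in\Lambda_N}e^{X_t-\Var(X_t)/2}$, for every isotropic field $X$;
\item[\rm(b)] $\Prob(\max_{t\in\Lambda_N}X_t>u)$, for every isotropic field $X$ with unit variance and every $u\in\R$.
\end{enumerate}
\end{theorem}

The quantity in (a) is the finite-volume form of the generalized Pickands constant of $X$. Since the mesh may be exponentially small, part (b) extends to continuous parameter sets.

\begin{corollary}\label{cor:cont}
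Let $X$ be isotropic with unit variance and $\gamma(t)\le2|t|^\alpha$, where $0<\alpha\le2$. For $T\ge3$ and $u\in\R$, the probability $\Prob(\sup_{t\in[0,T]^d}X_t>u)$ can be estimated in time polynomial in $\log T$, $\log(2+|u|)$, $1/\alpha$ and $1/\eps$.
\end{corollary}

These results rest on a theorem about sums, which does not require isotropy. Fix $\theta\in(0,1]$ and let $L\ge2$. A stationary covariance $r$ on $\Z^d$ is called \emph{$L$-regular} if
\begin{equation}\label{eq:regular}
r(0)\le L,\qquad |r(t+h)-r(t)|\le L\,(|h|/|t|)^\theta\quad\text{for all }h\text{ and all }t\ne0.
\end{equation}
No decay or monotonicity is required. By a \emph{Bernstein function} we mean a finite, nonzero function of the form $\phi(z)=\int_{(0,\infty)}(1-e^{-\lambda z})\,\nu(d\lambda)$, $z\ge0$, with $\nu$ a positive measure. Examples are $1-e^{-\lambda z}$, $\log(1+z)$ and $z^p$ for $0<p<1$.

\begin{theorem}\label{thm:sum}
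Let $X$ be a stationary Gaussian field on $\Z^d$ with an $L$-regular covariance, and let $S=\sum_{t\in\Lambda_N}e^{X_t}$. For every Bernstein function $\phi$, the number $\E\phi(S)$ can be estimated in time $C(\eps^{-1}L\log N)^C$.
\end{theorem}

The proof has two parts. We first approximate $S$ by the output of a short recursion for random vectors. The decomposition into coarse and fine fields and the removal of boundary strips are familiar from the study of log-correlated maxima \cite{BDZ,DRZ}. For a branching random walk the recursion is scalar, and it can be integrated numerically; see Brunet \textit{et al.} \cite{BLMM}. Here its dimension grows polynomially, so its laws cannot be tabulated.

We then solve the recursion with particles. Reusing a sample at each stage is the idea of population dynamics (see Olvera-Cravioto \cite{OC}), and it also occurs in approximate counting (Gore \textit{et al.} \cite{Gore}). An ordinary sample, however, misses the rare configurations that determine the maximum many stages later; compare Brunet and Derrida \cite{BD}. We use a stratified sample that controls the relative error at all heights. It is a variant of sensitivity sampling (Langberg and Schulman \cite{LS}), and it is related to the sparsification of coverage functions (see Kenneth and Krauthgamer \cite{KK}). The key point is that these relative errors add over the stages, although each particle system stands for exponentially many blocks of the field.

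The plan of the paper is the following. Section~\ref{sec:repr} constructs the recursion. Section~\ref{sec:aux} contains the resampling bound. Section~\ref{sec:est} gives the algorithm and its error analysis, proves the results above, and shows that some hypothesis on the covariance is necessary. Three proofs are postponed to Appendix~\ref{app}. Since $\eps$ can be rescaled, it always suffices to achieve a relative error $O(\eps)$.

\section{A recursive representation}\label{sec:repr}

This section replaces $S$ by a random variable with a short description. We begin by noting that isotropy implies regularity.

\begin{lemma}\label{lem:iso}
The covariance of a stationary isotropic field with variance $V\ge1$ is $CV$-regular, with $\theta=1/2$.
\end{lemma}

\begin{proof}
Bochner's theorem in the plane gives $r(t)=\int_{[0,\infty)}J_0(\lambda|t|)\,\sigma(d\lambda)$, where $J_0$ is the Bessel function and $\sigma$ is a positive measure of mass $V$. It suffices to show that $|J_0(y)-J_0(x)|\le C(|y-x|/x)^{1/2}$ for $x>0$ and $y\ge0$. This is clear if $|y-x|\ge x/2$. Otherwise, the bound $|J_0(z)|+|J_0'(z)|\le Cz^{-1/2}$ gives
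\[
|J_0(y)-J_0(x)|\le Cx^{-1/2}\min(1,|y-x|)\le C(|y-x|/x)^{1/2}.\qedhere
\]
\end{proof}

Any covariance on $\Z^d$ with $|r(t)|\le L(1+|t|)^{-\theta}$ is also $4L$-regular, as one sees by separating the cases $1\le|h|\le|t|/2$ and $|h|>|t|/2$.

The next lemma is a consequence of Kahane's interpolation argument \cite{Kahane}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kahane}
If the covariance matrices of two Gaussian vectors $X$ and $X'$ differ by at most $\delta$ in every entry, then for every Bernstein function $\phi$,
\[
\E\phi\Bigl(\sum_te^{X_t}\Bigr)\le e^\delta\,\E\phi\Bigl(\sum_te^{X'_t}\Bigr).
\]
\end{lemma}

\begin{definition}
A \emph{recursion of size $K$} is a list $\mu_1,\dots,\mu_K$ of probability laws on $\R_+^K$, each specified by one of the following instructions.
\begin{enumerate}
\item[(i)] Take the point mass at $0$ or at $(1,0,\dots,0)$.
\item[(ii)] Take the law of $PV+P'V'$. Here $P,P'$ are given matrices with entries in $\{0,1\}$, and $V,V'$ are independent vectors whose laws occur earlier in the list and may coincide.
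\item[(iii)] Take the law of $(e^{c_i\xi}V_i)_{i\le K}$. Here $c\in[-K,K]^K$ is given, the law of $V$ occurs earlier in the list, and $\xi$ is independent of $V$.
\end{enumerate}
The \emph{output} is the first coordinate of a vector with law $\mu_K$.
\end{definition}

Shorter lists and shorter vectors can be padded, so $K$ need only be an upper bound for the length, the dimension and the coefficients.

\begin{proposition}\label{prop:repr}
In the setting of Theorem~\ref{thm:sum}, there is a randomized construction of a recursion whose output $S'$ has the following property. For each Bernstein function $\phi$, with probability at least $9/10$ over the construction,
\[
\E\phi(S')=(1+O(\eps))\,\E\phi(S).
\]
The size of the recursion and the time needed to construct it are at most $C(\eps^{-1}L\log N)^C$.
\end{proposition}

\begin{proof}
Define $n$ by $2^{n-2}<N\le2^{n-1}$, and let $\ell$ be the smallest positive integer with $Ln2^{-\theta\ell}\le\eps$. Thus $2^\ell$ is polynomially bounded.

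\emph{Step 1: separating the scales.} For $k\ge0$, let $\zeta_k$ be the difference of two independent uniform points of $\Lambda_{2^k}$, and set $\zeta_k=0$ for $k<0$. Put $\rho_k(t)=\E r(t+\zeta_k)$ and
\[
r_j=\rho_{j-2\ell}-\rho_{j+1-2\ell}\quad(1\le j<n),\qquad r_n=\rho_{n-2\ell}.
\]
Then $r=r_1+\dots+r_n$, and $r_j=0$ if $j<\min(2\ell,n)$. The characteristic function of $\zeta_k$ is $\prod_{i\le d}\prod_{0\le j<k}\cos^2(2^{j-1}\omega_i)$, which is nonnegative and nonincreasing in $k$. Hence each $r_j$ has a nonnegative spectral measure and is a covariance. Moreover,
\begin{align}
|r_j(t)|&\le CL\,(2^{j-2\ell}/|t|)^\theta &&(j<n,\ t\ne0),\label{eq:decay}\\
|r_j(t+h)-r_j(t)|&\le CL\,|h|\,2^{2\ell-j} &&(j\le n).\label{eq:smooth}
\end{align}
For \eqref{eq:decay}, compare both terms of $r_j(t)$ with $r(t)$ by means of \eqref{eq:regular}. For \eqref{eq:smooth}, note that $|r|\le L$ and that the laws of $\zeta_k$ and $\zeta_k+h$ are within $C|h|2^{-k}$ in total variation.

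\emph{Step 2: removing strips.} For $0\le j\le n$, partition $\Lambda_{2^n}$ into dyadic cubes of side $2^j$, called \emph{$j$-cubes}. For $\ell\le j<n$, say that a point \emph{passes test $j$} if each of its coordinates, reduced modulo $2^j$, is at least $2^{j-\ell}$. Two points that pass test $j$ and lie in different $j$-cubes are at distance at least $2^{j-\ell}$.

Draw $U$ uniformly from $\Lambda_{2^{n-1}}$, so that $\Lambda_N+U\subset\Lambda_{2^n}$. Let $\Lambda'$ be the set of points of $\Lambda_N+U$ that pass all tests, and let $S_U$ be the sum of $e^{X_t}$ over $\Lambda'-U$. Each $t\in\Lambda_N$ is omitted from this sum with probability at most $dn2^{-\ell}\le d\eps$. By concavity,
\[
(S_U/S)\,\phi(S)\le\phi(S_U)\le\phi(S).
\]
Thus $\E\phi(S)-\E[\phi(S_U)\mid U]$ is nonnegative and has mean at most $d\eps\,\E\phi(S)$. Markov's inequality and stationarity show that, with probability at least $19/20$ over $U$,
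\begin{equation}\label{eq:strips}
\E\phi\Bigl(\sum_{t\in\Lambda'}e^{X_t}\Bigr)=(1+O(\eps))\,\E\phi(S).
\end{equation}
From now on $U$ is fixed.

\emph{Step 3: a hierarchical field.} Partition each $j$-cube into dyadic \emph{cells} of side $2^{\max(j-3\ell,0)}$. There are at most $m=2^{3d\ell}$ cells in a cube. Let $\Sigma_j^0$ be the matrix $(r_j(a-b))_{a,b}$, where $a,b$ run through the lowest corners of these cells. It is positive semidefinite and is the same for all $j$-cubes.

Each entry of $\Sigma^0_j$ is the mean of a variable bounded by $2L$ that we can sample. Put $\delta=2^{-\ell}/(m+2)$. By Chebyshev's inequality, polynomially many samples give symmetric estimates of all the $\Sigma_j^0$ that, with probability at least $19/20$, are accurate to $\delta$ in every entry. Add $(m+1)\delta$ to their diagonals. On that event, the resulting matrices $\Sigma_j$ are positive definite and differ from $\Sigma_j^0$ by at most $2^{-\ell}$ in every entry. (If some $\Sigma_j$ is not positive definite, return an arbitrary recursion.)

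Let $Y_1,\dots,Y_n$ be independent Gaussian fields on $\Lambda_{2^n}$ with the following structure. The restrictions of $Y_j$ to different $j$-cubes are independent. In each $j$-cube, $Y_j$ is constant on cells, and its values have covariance $\Sigma_j$. Put $X'=Y_1+\dots+Y_n$.

Take $s,t\in\Lambda'$. If they lie in the same $j$-cube, then $\E Y_j(s)Y_j(t)$ is within $CL2^{-\ell}$ of $r_j(s-t)$, by \eqref{eq:smooth}. If they do not, then $j<n$ and $\E Y_j(s)Y_j(t)=0$. In this case either $r_j=0$, or test $j$ and \eqref{eq:decay} give $|r_j(s-t)|\le CL2^{-\theta\ell}$. The covariances of $X$ and $X'$ on $\Lambda'$ therefore differ by at most $CLn2^{-\theta\ell}\le C\eps$. By Lemma~\ref{lem:kahane} and \eqref{eq:strips}, the variable $S'=\sum_{t\in\Lambda'}e^{X'_t}$ has the required property.

\emph{Step 4: the recursion.} For a $j$-cube $Q$, define a vector $V^Q$ indexed by the cells of $Q$. Its entry at a cell is the sum of $\exp(Y_1(t)+\dots+Y_j(t))$ over those points $t$ of the cell that lie in $\Lambda_N+U$ and pass all tests with index at most $j$. For $j=0$, its law is of type (i).

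For $j\ge1$, the vectors of the $2^d$ children of $Q$ are independent, and each cell of a child lies in one cell of $Q$. The outcome of test $j$, if there is one, is constant on each cell of $Q$. So we obtain $V^Q$ by adding the appropriate entries of the children, discarding the cells that fail test $j$, and multiplying by $e^{Y_j}$. The first two operations take $2^d-1$ instructions of type (ii). The third takes at most $m$ instructions of type (iii), one for each column of a Cholesky factor of $\Sigma_j$. The entries of this factor are bounded in absolute value by $\sqrt{L+1}$.

The law of $V^Q$ depends only on $j$ and on the position of $Q\cap(\Lambda_N+U)$ relative to $Q$. There are at most $3^d+1$ possibilities for each $j$, and they are read off from the corners of the box $\Lambda_N+U$. Indeed, a side of $Q$ that meets the corresponding side of the box either lies inside it or contains one of its two endpoints. We list each of these laws only once, and finish by adding the entries of the vector of the $n$-cube. This produces $S'$ with at most $Cnm$ instructions.
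\end{proof}

\section{An auxiliary bound for resampling}\label{sec:aux}

This section shows how to compress a law on $\R_+^K$ while preserving, in relative terms, the transform
\[
G_\mu(x)=\int(1-e^{-\langle x,v\rangle})\,\mu(dv),\qquad x\in\R_+^K.
\]
Let $\mu$ be a probability measure with finitely many atoms, all of whose nonzero coordinates lie in $[2^{-b},2^b)$ for an integer $b\ge1$. The $2bK$ sets
\[
\{v:2^j\le v_i<2^{j+1}\},\qquad 1\le i\le K,\quad -b\le j<b,
\]
are called \emph{bins}. Assign each nonzero atom to a bin of least $\mu$-mass among those that contain it. The atoms assigned to a given bin form a \emph{stratum}, and the zero vector forms a stratum of its own. From each stratum $D$ of positive mass, draw $m$ independent points with law $\mu(\cdot\mid D)$, and give each of them the mass $\mu(D)/m$. The result is a probability measure $\hat\mu$ with at most $(2bK+1)m$ atoms, all in the support of $\mu$.

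\begin{lemma}\label{lem:resample}
Let $x_1,\dots,x_k\in\R_+^K$ and $m\ge2K\log(2k)$. With the convention $0/0=1$,
\[
\E\max_{j\le k}\left|\frac{G_{\hat\mu}(x_j)}{G_\mu(x_j)}-1\right|\le\sqrt{\frac{8K\log(2k)}{m}}.
\]
\end{lemma}

\begin{proof}
Fix $x$ with $G_\mu(x)>0$; otherwise $G_{\hat\mu}(x)=0$ as well. Let $v$ be an atom in the stratum $D$. If $v_i>0$, the bin for coordinate $i$ that contains $v$ has mass at least $\mu(D)$, by the assignment rule. Every $v'$ in this bin has $v'_i\ge v_i/2$, so $1-e^{-\langle x,v'\rangle}\ge\frac12(1-e^{-x_iv_i})$. It follows that $\mu(D)(1-e^{-x_iv_i})\le2G_\mu(x)$. Summing over $i$ and using subadditivity, we obtain
\[
\mu(D)\,(1-e^{-\langle x,v\rangle})\le2K\,G_\mu(x).
\]
Hence $R=G_{\hat\mu}(x)/G_\mu(x)$ is a sum of independent variables with values in $[0,c]$, where $c=2K/m$, and $\E R=1$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives $\E e^{\pm\lambda(R-1)}\le e^{c\lambda^2}$ for $0<\lambda\le1/c$. By Jensen's inequality, the expected maximum in the lemma is at most $\lambda^{-1}\log(2k)+c\lambda$. Take $\lambda=(c^{-1}\log(2k))^{1/2}$.
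\end{proof}

The bound depends neither on the masses of the atoms nor on how small $G_\mu(x_j)$ is, and $k$ may be exponentially large. The next lemma explains why a relative error is not amplified when many copies of a law are combined.

\begin{lemma}\label{lem:psi}
Let $c\in[0,1]$ and $\psi(a)=1-c\prod_{j\le k}(1-a_j)$ for $a\in[0,1]^k$. If $a,\hat a\in[0,1]^k$ and $|\hat a_j-a_j|\le\delta a_j$ for all $j$, then $|\psi(\hat a)-\psi(a)|\le\delta\psi(a)$.
\end{lemma}

\begin{proof}
The function $\psi$ is nonnegative and nondecreasing in each variable. The map $s\mapsto\psi(sa)$ is concave on $[0,1]$, so $\psi(sa)\ge s\psi(a)$ there. Since $a\ge\hat a/(1+\delta)$, we get $\psi(\hat a)\le(1+\delta)\psi(a)$. If $\delta\le1$, then $\hat a\ge(1-\delta)a$ gives $\psi(\hat a)\ge(1-\delta)\psi(a)$. For $\delta>1$ this last inequality is trivial.
\end{proof}

\section{Estimation}\label{sec:est}

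We first solve an arbitrary recursion. We then pass from sums to maxima on a grid, and finally from grids to continuous parameter sets.

\subsection{The particle algorithm}

\begin{proposition}\label{prop:particles}
Given a recursion of size $K$ with output $S'$, one can construct in time polynomial in $K$ and $1/\eps$ a random, finitely supported law $\pi$ on $\R_+$ such that, for every Bernstein function $\phi$,
\[
\E\left|\int\phi\,d\pi-\E\phi(S')\right|\le\eps\,\E\phi(S').
\]
\end{proposition}

\begin{proof}
Put $\delta=\eps/(6K)$. We begin by discretizing instruction (iii). For positive integers $q$ and $R$, let $\tilde\xi$ be the point of $q^{-1}\Z\cap[-R,R]$ nearest to $\xi$. For $x,v\in\R_+^K$, the function $h(y)=1-\exp(-\sum_ix_iv_ie^{c_iy})$ satisfies $h(y)\le e^{K|y-y'|}h(y')$. In particular $\E h(\xi)\ge e^{-K}h(0)$. Separating the cases $|\xi|\le R$ and $|\xi|>R$, we find
\[
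|\E h(\tilde\xi)-\E h(\xi)|\le\Bigl(e^{K/q}-1+e^K\,\E\bigl[e^{K|\xi|};|\xi|>R\bigr]\Bigr)\E h(\xi).
\]
The last expectation inside the parentheses is at most $2e^{(K+1)^2/2-R}$. So we can choose polynomially bounded $q$ and $R$ such that using $\tilde\xi$ in place of $\xi$ changes every value of $G$ by a relative amount at most $\delta$.

The algorithm goes through the list in order. At stage $i$, it applies instruction $i$, with $\tilde\xi$ in place of $\xi$, to the stored laws $\hat\mu_1,\dots,\hat\mu_{i-1}$, enumerating all atoms of the result. It resamples this result as in Section~\ref{sec:aux}, with $m=\lceil16K^2/\delta^2\rceil$, and stores it as $\hat\mu_i$. The law $\pi$ is the first marginal of $\hat\mu_K$. All nonzero coordinates that occur lie between $e^{-K^2R}$ and $(2K)^Ke^{K^2R}$. Thus $b$, the numbers of atoms and the running time are polynomially bounded.

For the error analysis, let $F_i$ be the mean of $\phi$ at the output when the first $i$ laws of the list are replaced by $\hat\mu_1,\dots,\hat\mu_i$ and the later instructions are carried out exactly. This is a function of the stored laws. We have $F_0=\E\phi(S')$ and $F_K=\int\phi\,d\pi$.

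Condition on the first $i-1$ stages. Unfold the instructions after the $i$th into a tree, using an independent copy at each use of an earlier law. All instructions act linearly on their inputs, with nonnegative coefficients. Hence the output has the form
\[
z+\sum_{j=1}^k\langle x_j,V_j\rangle,\qquad k\le2^K.
\]
Here $V_1,\dots,V_k$ are independent samples from the law $\mu$ placed in position $i$. They are independent of the nonnegative random quantities $(z,x_1,\dots,x_k)$, whose distribution does not depend on $\mu$. The mean of $\phi$ at the output is therefore
\begin{equation}\label{eq:context}
\int\E\Bigl[1-e^{-\lambda z}\prod_{j\le k}\bigl(1-G_\mu(\lambda x_j)\bigr)\Bigr]\nu(d\lambda).
\end{equation}

We pass from $F_{i-1}$ to $F_i$ by changing $\mu$ twice. The first change discretizes $\xi$, and by Lemma~\ref{lem:psi} it alters \eqref{eq:context} by a relative amount at most $\delta$. The second change is the resampling. Apply Lemmas~\ref{lem:resample} and \ref{lem:psi} for fixed $\lambda,z,x_1,\dots,x_k$, and then integrate. Since $\log(2k)\le2K$, the mean absolute relative change is again at most $\delta$. (If $k=0$, nothing changes.) Consequently,
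\[
\E|F_i-F_{i-1}|\le3\delta\,\E F_{i-1}.
\]
This gives $\E F_i\le(1+3\delta)^iF_0$, and then $\E|F_K-F_0|\le((1+3\delta)^K-1)F_0\le\eps F_0$.
\end{proof}

The particle algorithm does not depend on exact real arithmetic. Rounding positions and masses with relative error $\delta$ changes $G$ by a relative amount $O(\delta)$, which the same argument absorbs. Floating-point numbers with polynomially many bits are enough.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Apply Proposition~\ref{prop:particles} to the recursion of Proposition~\ref{prop:repr}, and return $\int\phi\,d\pi$. By Markov's inequality, this number is within a relative distance $10\eps$ of $\E\phi(S')$ with probability at least $9/10$. The total failure probability is at most $1/5$.
\end{proof}

\subsection{From sums to maxima}

\subsubsection{The exponential moment}

Define
\[
\beta=2\eps^{-1}\log N^d,\qquad A=8\log(2\beta N^{2d}/\eps),\qquad \delta=\eps/\beta.
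\]
The next lemma says that $\W$ is insensitive to small changes in the variogram, and to any change among its large values. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:vario}
Let $X,X'$ be Gaussian vectors indexed by $\Lambda_N$, and write $\gamma_{st}=\Var(X_s-X_t)$ and $\gamma'_{st}=\Var(X'_s-X'_t)$. Suppose that $\gamma'\le\gamma$, and that every pair $s,t$ satisfies $\gamma_{st}-\gamma'_{st}\le\delta$ or $\gamma'_{st}\ge A$. Then $|\log\W(X)-\log\W(X')|\le3\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
Put $V=A^2/\delta$. By Schoenberg's theorem \cite{Schoenberg}, $e^{-c\gamma}$ is positive definite for every variogram $\gamma$ and every $c>0$. So there is a stationary isotropic field $X'$ with covariance $Ve^{-\gamma/(2V)}$. Its variogram $\gamma'=2V(1-e^{-\gamma/(2V)})$ is an increasing function of $\gamma$, and $0\le\gamma-\gamma'\le\gamma^2/(4V)$. If $\gamma\le2A$, then $\gamma-\gamma'\le\delta$. If $\gamma>2A$, then $\gamma'\ge2A-\delta\ge A$. By Lemma~\ref{lem:vario}, it suffices to estimate $\W(X')$. Now
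\[
\W(X')\le e^{-V/2}\,\E\Bigl(\sum_{t\in\Lambda_N}e^{\beta X'_t}\Bigr)^{1/\beta}\le N^{d/\beta}\,\W(X')=e^{\eps/2}\,\W(X').
\]
The covariance of $\beta X'$ is $C\beta^2V$-regular by Lemma~\ref{lem:iso}, and $\beta$ and $V$ are polynomial in $\eps^{-1}\log N$. Apply Theorem~\ref{thm:sum} with $\phi(z)=z^{1/\beta}$.
\end{proof}

\subsubsection{The tail probability}

Let $X$ have unit variance, and put $M=\max_{t\in\Lambda_N}X_t$. We use a classical description of the law of $M$; see Ylvisaker \cite{Ylvisaker}. After repeated variables have been deleted, the maximizer is almost surely unique. Conditioning on each $X_t$ in turn shows that the law of $M$ has the density
\[
g(x)=\sum_t\Prob\bigl(X_s-r_{st}X_t\le(1-r_{st})x\text{ for all }s\bigr),\qquad r_{st}=\E X_sX_t,
\]
with respect to the standard normal law. The function $g$ is nondecreasing and at most $N^d$. Hence
\[
Q(u)=\Prob(M>u)/\Psi(u)=\E[g(\xi)\mid\xi>u]
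\]
is nondecreasing, and clearly $Q\ge1$. The normal hazard rate is increasing and is at most $|u|+1$ at $u$. It follows that
\begin{equation}\label{eq:anti}
\Prob(M>u-h)\le e^{h(|u|+1)}\,\Prob(M>u),\qquad h\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)}]
Put $a=(2\log(N^d/\eps))^{1/2}$ and $u_0=10aA/\delta$. If $u<-u_0$, the probability is at least $1-\eps$, and we return $1$.

Suppose that $|u|\le u_0$. Let $h=\eps/(u_0+2)$, and define $\lambda$ by $N^de^{-\lambda h}=\eps\Psi(u_0)$. Then $\lambda$ is polynomial in $\eps^{-1}\log N$, and
\[
(1-\eps)\,\Prob(M>u+h)\le\E\Bigl[1-\exp\Bigl(-e^{-\lambda u}\sum_te^{\lambda X_t}\Bigr)\Bigr]\le\Prob(M>u-h)+\eps\Psi(u_0).
\]
By \eqref{eq:anti}, both bounds equal $(1+O(\eps))\Prob(M>u)$. Theorem~\ref{thm:sum}, applied to $\lambda X$, estimates the middle term.

Suppose finally that $u>u_0$. We compare the tail with the Laplace transform, in the spirit of Lifshits \cite{Lifshits}. For $v>0$,
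\[
\W(vX)=\E e^{vM-v^2/2}=\E g(v+\xi),
\]
which is nondecreasing in $v$. Both $\Psi(a)$ and $\Psi(u+a)/\Psi(u)$ are at most $e^{-a^2/2}=\eps N^{-d}$. Therefore
\[
\W((u-a)X)-\eps\le g(u)\le Q(u)\le g(u+a)+\eps\le\W((u+2a)X)+2\eps.
\]
The variogram of $(u+2a)X$ is that of $(u-a)X$ multiplied by $(1+3a/(u-a))^2\le1+\delta/A$. So Lemma~\ref{lem:vario} applies to these two fields. Since $Q\ge1$, we conclude that
\[
\Prob(M>u)=(1+O(\eps))\,\Psi(u)\,\W(uX).
\]
Part (a), applied to $uX$, estimates the last factor.
\end{proof}

\subsection{Truncation}

We turn to Pickands' constant. We need the change of measure of Dieker and Yakir \cite[Lemma 1]{DY}: if a nonnegative measurable functional $F$ is unchanged when a constant is added to its argument, then
\begin{equation}\label{eq:tilt}
\E[e^{Z_t}F(Z)]=\E F(Z_{\cdot-t}).
\end{equation}
This holds in every dimension. Indeed, weighting by $e^{Z_t}$ preserves covariances and changes the mean of $Z_s-Z_t$ to $-|s-t|^\alpha$.

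Fix a mesh $\eta\in(0,1]$, and put
\[
w_N=\E\max_{k\in\Lambda_N}e^{Z_{\eta k}},\qquad p=\Prob(Z_{\eta j}\le0\text{ for all }j\in\Z^d).
\]
As in \cite[Proposition 4]{DY}, we split according to the location of the maximum and apply \eqref{eq:tilt}:
\begin{equation}\label{eq:argmax}
w_N=\sum_{k\in\Lambda_N}\Prob(Z_{\eta j}\le0\text{ for all }j\in\Lambda_N-k).
\end{equation}
We need a bound on the truncation error that is uniform in $\alpha$. A crude one suffices, because only $\log N$ enters the running time.

Choose $c_d\ge4(d+1)$ with $e^{-c_d/8}\sum_{j\ne0}|j|^{-d-1}\le1/2$, and let
\[
J=\lceil\eta^{-1}(c_d/\alpha)^{1/\alpha}\rceil.
\]
For $|j|\ge J$ we have $|\eta j|^\alpha\ge c_d/\alpha+c_d\log(|j|/J)$, and hence
\begin{equation}\label{eq:far}
\Prob(Z_{\eta j}>0)\le e^{-|\eta j|^\alpha/4}\le e^{-c_d/8}(J/|j|)^{d+1}.
\end{equation}
Let $R\ge J$ be an integer. For all but at most $2dRN^{d-1}$ sites $k$, the set $\Lambda_N-k$ contains all lattice points $j$ with $|j|\le R$. So \eqref{eq:argmax} and \eqref{eq:far} give
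\[
p\le N^{-d}w_N\le p+2dR/N+CJ^{d+1}/R.
\]
In particular, $N^{-d}w_N\to p$ as $N\to\infty$. Next apply \eqref{eq:argmax} with mesh $J\eta$. Each term is then at least $1/2$, by \eqref{eq:far} and the choice of $c_d$. Thus $w_{JN}\ge N^d/2$, which yields
\begin{equation}\label{eq:plower}
p\ge J^{-d}/2.
\end{equation}
Combining these bounds, we find that
\begin{equation}\label{eq:trunc}
N^{-d}w_N=(1+O(\eps))\,p\qquad\text{for } R=\lceil J^{2d+1}/\eps\rceil\text{ and }N=R^2.
\end{equation}

\subsection{Choosing the mesh}

Let $X$ be a Gaussian field with $\gamma(t)\le2|t|^\alpha$, taken in its continuous version. In the canonical metric of $\eta^{-\alpha/2}X$, the cube $[0,\eta]^d$ has diameter at most $\sqrt{2d}$, and it is covered by $(C/x)^{2d/\alpha}$ balls of radius $x\le\sqrt{2d}$. Dudley's entropy bound and Borell's inequality \cite[Theorems 1.3.3 and 2.1.1]{AT} give
\begin{equation}\label{eq:cell}
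\E\exp\Bigl(\eta^{-\alpha/2}\sup_{t\in[0,\eta]^d}(X_t-X_0)\Bigr)\le e^{C/\alpha}.
\end{equation}
In the next two proofs, $\kappa\ge2$ is a large constant depending on $d$, and $C$ does not depend on $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:pickands}]
Put $y=\kappa/(\alpha\eps)$ and $\eta=y^{-8/\alpha}$. Then $\kappa$, $1/\alpha$ and $1/\eps$ are at most $y$, and $\log J\le Cy^2$. Write $\Delta_k=\sup_{t\in[0,\eta]^d}(Z_{\eta k+t}-Z_{\eta k})$. For every $N$,
\[
\sup_{t\in[0,N\eta]^d}e^{Z_t}\le e^\eps\max_{k\in\Lambda_N}e^{Z_{\eta k}}+\sum_{k\in\Lambda_N}e^{Z_{\eta k}}e^{\Delta_k}1_{\{\Delta_k>\eps\}}.
\]
By \eqref{eq:tilt}, all terms of the last sum have the same mean. Taking expectations, dividing by $N^d$ and letting $N\to\infty$, we obtain
\[
p\le\eta^d\,\mathcal H_\alpha\le e^\eps p+\E[e^{\Delta_0};\Delta_0>\eps].
\]
Since $Z\le\sqrt2B$, the bound \eqref{eq:cell} shows that the last term is at most
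\[
\exp\bigl(C/\alpha-\eps(y^4-1)\bigr)\le\exp(Cy-y^3).
\]
On the other hand, $\eps p\ge e^{-Cy^2}$ by \eqref{eq:plower}. For $\kappa$ large we therefore have $\eta^d\mathcal H_\alpha=(1+O(\eps))p$. With $N$ as in \eqref{eq:trunc},
\[
\mathcal H_\alpha=(1+O(\eps))\,(N\eta)^{-d}\,w_N,\qquad\log N\le Cy^2.
\]
Finally, $w_N=\W(X)$ for the isotropic field $X_t=\sqrt2B_{\eta t}$, so Theorem~\ref{thm:main}(a) estimates it within the stated time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Put $y=\kappa(|u|+2)(\log T)/(\alpha\eps)$, $N=\lceil Ty^{8/\alpha}\rceil$ and $\eta=T/N$. Let $M=\max_{k\in\Lambda_N}X_{\eta k}$ and $h=\eps/(|u|+1)$, so that $h\eta^{-\alpha/2}\ge y^3$. If the supremum exceeds $u$, then either $M>u-h$, or $X$ exceeds $X_{\eta k}+h$ somewhere on one of the cubes $\eta k+[0,\eta]^d$. By \eqref{eq:anti} and \eqref{eq:cell},
\[
\Prob(M>u)\le\Prob\Bigl(\sup_{t\in[0,T]^d}X_t>u\Bigr)\le e^\eps\,\Prob(M>u)+N^de^{Cy-y^3}.
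\]
We have $\log N\le Cy^2$ and $\eps\Prob(M>u)\ge\eps\Psi(u)\ge e^{-Cy^2}$. For $\kappa$ large, the last term is thus at most $\eps\Prob(M>u)$. Apply Theorem~\ref{thm:main}(b), noting that $\log N\le1+\log T+8\alpha^{-1}\log y$.
\end{proof}

\subsection{Conclusions}

For isotropic fields, neither the number of length scales nor the rarity of the event prevents efficient computation. The argument for moderate levels in Theorem~\ref{thm:main}(b) uses isotropy only through \eqref{eq:regular}. It therefore also covers every unit-variance field with an $L$-regular covariance, in time polynomial in $L$, $|u|$, $\log N$ and $1/\eps$. The next proposition, proved in Appendix~\ref{app}, shows that stationarity alone is not enough.

\begin{proposition}\label{prop:lower}
Let $d=1$ and $\eps=1/20$, and define $u$ by $N\Psi(u)=1$. Suppose that an algorithm accesses the covariance through its values and estimates $\Prob(\max_{t\in\Lambda_N}X_t>u)$ for every stationary Gaussian sequence with unit variance. Then, for large $N$, it reads at least $cN/\log^2N$ values in the worst case, where $c>0$ is an absolute constant.
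\end{proposition}

Our results concern the growth of the running time. The exponents that come out of the proofs are large and increase with $d$, and we have not implemented the algorithm. For $\alpha$ of order one, the estimator of \cite{DY} remains the practical choice. We do not know whether Theorem~\ref{thm:main} can be achieved without randomization.

\appendix
\section{Proofs}\label{app}

Both comparison lemmas use Gaussian interpolation. Let $X^\tau$ have covariance $\Sigma'+\tau(\Sigma-\Sigma')$, $0\le\tau\le1$, where $\Sigma$ and $\Sigma'$ are the covariances of $X$ and $X'$. If $f$ is smooth, and $f$ and its first two derivatives grow at most exponentially, then
\begin{equation}\label{eq:interp}
\frac{d}{d\tau}\E f(X^\tau)=\frac12\sum_{s,t}(\Sigma-\Sigma')_{st}\,\E\,\partial_s\partial_tf(X^\tau).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:kahane}]
Since $\max(z,z^2)\le e^z-1$ for $z\ge0$, a Bernstein function satisfies $0\le z\phi'(z)\le\phi(z)$ and $z^2|\phi''(z)|\le\phi(z)$. For $f(x)=\phi(\sum_te^{x_t})$, this gives $\sum_{s,t}|\partial_s\partial_tf|\le2f$. By \eqref{eq:interp}, the derivative of $\log\E f(X^\tau)$ is at most $\delta$ in absolute value.
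\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vario}]
Write
\[
z_t=e^{X^\tau_t-\Var(X^\tau_t)/2},\qquad F=\Bigl(\sum_tz_t^\beta\Bigr)^{1/\beta},\qquad p_t=(z_t/F)^\beta.
\]
Then $\sum_tp_t=1$ and $1\le\W(X^\tau)\le\E F\le e^{\eps/2}\W(X^\tau)$. As a function of $z$, the norm $F$ satisfies
\[
z_sz_t\,\frac{\partial^2F}{\partial z_s\partial z_t}=(\beta-1)F\,(p_t1_{\{s=t\}}-p_sp_t).
\]
When we differentiate $\E F$ in $\tau$, the first derivatives of $F$ that arise from \eqref{eq:interp} cancel against those that arise from the terms $\Var(X^\tau_t)/2$. We are left with
\[
\frac{d}{d\tau}\E F=\frac{\beta-1}{4}\sum_{s,t}(\gamma_{st}-\gamma'_{st})\,\E[Fp_sp_t]\ge0.
\]
The pairs with $\gamma_{st}-\gamma'_{st}\le\delta$ contribute at most $\beta\delta\,\E F=\eps\,\E F$ in total. For the other pairs we use $Fp_t=z_tp_t^{1-1/\beta}\le z_t$, which gives
\[
\E[Fp_sp_t]\le\E\sqrt{z_sz_t}=\exp\bigl(-[\gamma'_{st}+\tau(\gamma_{st}-\gamma'_{st})]/8\bigr).
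\]
After integration over $\tau$, each of these pairs contributes at most $2\beta e^{-A/8}=\eps N^{-2d}$. Since $\E F\ge1$, the total increase of $\log\E F$ lies between $0$ and $2\eps$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For independent standard normal variables $(\xi_t)$, the probability in question tends to $1-e^{-1}>0.63$. Let $m=\lceil\log^2N\rceil$. For an integer $k\in[N/2,3N/4]$, consider
\[
X^{(k)}_t=m^{-1/2}\sum_{j=0}^{m-1}\xi_{t+jk}.
\]
The residue classes modulo $k$ split $\Lambda_N$ into $k$ independent groups. Each group is a single variable or a pair with correlation $\rho=1-1/m$. By Rice's formula for the process $\xi_0\cos s+\xi_1\sin s$, the maximum of such a pair exceeds $u$ with probability at most
\[
\Psi(u)+\frac{\arccos\rho}{2\pi}\,e^{-u^2/2}=\frac{1+o(1)}{N}.
\]
So the probability for $X^{(k)}$ is at most $1-e^{-3/4}+o(1)<0.53$, uniformly in $k$. The algorithm must therefore distinguish each $X^{(k)}$ from $(\xi_t)$: when run with the same random numbers, it gives different answers with probability at least $1/2$.

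The two covariances differ only at the lags $jk$ with $0<|j|<m$. A given lag has this form for at most $m$ values of $k$. A run on $(\xi_t)$ that reads $q$ values is thus unchanged for all but $qm$ values of $k$. Averaging over $k$ gives $qm\ge(N/4-1)/2$ for the worst-case number $q$ of values read.
\end{proof}

\end{document}
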